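\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sharp Pitt inequalities for Dunkl transform]
{Sharp Pitt inequalities for Dunkl transform: rearranged weights and the
$(L^{2},L^{q})$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For any root system and any nonnegative multiplicity function, we show that the
sharp Pitt inequality in $L^{2}$ keeps its constant when the Dunkl transform of
a function is replaced by its decreasing rearrangement. We also find the sharp
constant in Pitt's inequality from weighted $L^{2}$ to $L^{q}$, $2<q<\infty$,
and hence in the Sobolev and Hardy--Littlewood--Sobolev inequalities for the
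Dunkl Laplacian. Both results rest on the optimal hypercontractivity of the
Dunkl Ornstein--Uhlenbeck semigroup, which is proved here. Two logarithmic
uncertainty principles follow.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Gamma$ for the gamma function, $\langle x,y\rangle$ and $|x|$ for
the scalar product and the norm in $\R^{d}$, and $\Sc(\R^{d})$ for the Schwartz
space. For the Fourier transform, Pitt's inequality with an $L^{2}$ norm on the
right reads
\[
\bigl\||y|^{-\gamma}\widehat{f}\,\bigr\|_{L^{q}}\le C\bigl\||x|^{\beta}f\bigr\|_{L^{2}},
\qquad 0\le\gamma\le\beta<\frac d2,\quad \frac1q=\frac12-\frac{\beta-\gamma}{d}.
\]
Its sharp constant is known for all $\beta$ at the two ends of the range of
$\gamma$. For $\gamma=\beta$ it is due to I.~Herbst~\cite{Her},
W.~Beckner~\cite{Bec} and D.~Yafaev~\cite{Yaf}, and for $\gamma=0$ to
E.~Lieb~\cite{Lie}. In the first case symmetrization upgrades the inequality to
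a sharp embedding into a Lorentz space; see A.~Alvino~\cite{Alv} and R.~Frank
and R.~Seiringer~\cite{FS}.

Fix a root system $R\subset\R^{d}$, normalized by $|a|^{2}=2$, with positive
subsystem $R_{+}$ and reflections $\sigma_{a}$, and a multiplicity function
$k\ge0$ invariant under these reflections. Put
\[
v_{k}(x)=\prod_{a\in R_{+}}|\langle a,x\rangle|^{2k(a)},\qquad
\lambda_{k}=\frac d2-1+\sum_{a\in R_{+}}k(a),\qquad n=\lambda_{k}+1 .
\]
Let $d\mu_{k}=c_{k}v_{k}\,dx$, with $c_{k}$ chosen so that the Gaussians
$g_{\alpha}(x)=e^{-\alpha|x|^{2}/2}$ satisfy
$\int g_{\alpha}\,d\mu_{k}=\alpha^{-n}$. The norm of $L^{p}(\R^{d},d\mu_{k})$
is denoted by $\|\cdot\|_{p}$, and the scalar product for $p=2$ by
$(\cdot,\cdot)$. By $u^{*}$ we mean the radial nonincreasing function that is
equimeasurable with $|u|$ with respect to $\mu_{k}$. The Dunkl operators, the
Dunkl Laplacian and the Dunkl transform are
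\begin{gather*}
D_{j}f=\partial_{j}f+\sum_{a\in R_{+}}k(a)a_{j}\frac{f-f\circ\sigma_{a}}{\langle a,x\rangle},
\qquad \Delta_{k}=\sum_{j=1}^{d}D_{j}^{2},\\
F_{k}f(y)=\int_{\R^{d}}f(x)E_{k}(x,-iy)\,d\mu_{k}(x),
\end{gather*}
where $E_{k}$ is the Dunkl kernel. The operator $F_{k}$ is unitary in
$L^{2}(\R^{d},d\mu_{k})$ and preserves $\Sc(\R^{d})$ (see~\cite{Ros2}).

D.~Gorbachev, V.~Ivanov and S.~Tikhonov~\cite{GIT1} proved that, for
$0<\beta<n$ and $f\in\Sc(\R^{d})$,
\begin{equation}\label{GIT}
\bigl\||y|^{-\beta}F_{k}f\bigr\|_{2}\le c(\beta,\lambda_{k})\bigl\||x|^{\beta}f\bigr\|_{2},
\qquad
c(\beta,\lambda_{k})=2^{-\beta}\frac{\Gamma(\frac12(n-\beta))}{\Gamma(\frac12(n+\beta))},
\end{equation}
and that the constant is sharp. They extended \eqref{GIT} to the
$(k,a)$-generalized Fourier transform in~\cite{GIT2}, and found the norm of the
Dunkl Riesz potential between power-weighted $L^{p}$ spaces with equal
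exponents in~\cite{GIT3}. For unequal exponents, boundedness is known
\cite{AR,GIT3}. S.~Adhikari, V.~Anoop and S.~Parui~\cite{AAP} studied the
existence of extremals, and A.~Velicu~\cite{Vel1} estimated the best constant
in the first-order Sobolev inequality. To our knowledge, these constants have
not been determined for $k\not\equiv0$.

Our aim is to prove, for all $R$, $k$ and $0<\beta<n$, the sharp inequalities
\begin{gather}
\bigl\||y|^{-\beta}(F_{k}f)^{*}\bigr\|_{2}\le
c(\beta,\lambda_{k})\bigl\||x|^{\beta}f\bigr\|_{2},\label{main1}\\
\|F_{k}f\|_{q}\le S(\beta,\lambda_{k})\bigl\||x|^{\beta}f\bigr\|_{2},\qquad
q=\frac{2n}{n-\beta},\label{main2}
\end{gather}
where
\begin{equation}\label{S}
S^{2}(\beta,\lambda_{k})=2^{-\beta}\,\frac{\Gamma(n-\beta)}{\Gamma(n+\beta)}
\Bigl(\frac{\Gamma(2n)}{\Gamma(n)}\Bigr)^{\beta/n}.
\end{equation}
Inequality \eqref{main1} contains \eqref{GIT}, because rearranging $F_{k}f$ can
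only increase the left-hand side. Inequality \eqref{main2} is Lieb's theorem in
the Dunkl setting. For the weights $|y|^{-\gamma}$ with $0<\gamma<\beta$ we
obtain an explicit bound, but not the sharp constant.

The classical methods do not carry over. Spherical harmonics are not compatible
with $L^{q}$ norms or with rearrangements. Most conformal symmetries are lost.
Symmetrization is obstructed as well, since for $k\not\equiv0$ centered balls
are not isoperimetric for $\mu_{k}$: a sector of a larger ball, cut out by the
hyperplanes where $v_{k}=0$, does better.

We use instead a sharp Young inequality for the Dunkl heat semigroup, proved in
Section~2. Inequality \eqref{main1} is derived from it in Section~3, and
\eqref{main2} in Section~4. Section~5 deals with uncertainty principles.

\section{Young's inequality for Dunkl heat semigroup}

We need the following facts from \cite{Ros1,Ros2}. The semigroup
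$P_{t}=e^{t\Delta_{k}/2}=F_{k}g_{t}F_{k}^{-1}$ is symmetric and Markov. Its
kernel with respect to $\mu_{k}$ is positive and equals
\[
P_{t}(x,y)=t^{-n}g_{1/t}(x)g_{1/t}(y)E_{k}(x/t,y),
\]
and $P_{t}g_{\alpha}=(1+t\alpha)^{-n}g_{\alpha/(1+t\alpha)}$.

The operator $L=\Delta_{k}-\langle x,\nabla\rangle$ is symmetric with respect
to the probability measure $d\nu=g_{1}\,d\mu_{k}$. The space $L^{2}(\nu)$ is
the orthogonal sum of its eigenspaces $\mathcal{V}_{j}$, $j\ge0$, with
eigenvalues $-j$, and $\mathcal{V}_{0}\oplus\dots\oplus\mathcal{V}_{j}$ is the
space of polynomials of degree at most $j$. We write $\varphi_{j}$ for the
component of $\varphi$ in $\mathcal{V}_{j}$. The semigroup $e^{sL}$ is given by
Mehler's formula
\begin{equation}\label{Mehler}
e^{sL}\varphi(x)=(P_{1-\varrho^{2}}\varphi)(\varrho x),\qquad \varrho=e^{-s}.
\end{equation}

Let $X$ run over the operators
\[
\partial_{j}\quad(1\le j\le d),\qquad
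X_{a}\varphi=\sqrt{k(a)}\,\frac{\varphi-\varphi\circ\sigma_{a}}{\langle a,x\rangle}\quad(a\in R_{+}).
\]
Then $L(\varphi\chi)=\varphi L\chi+\chi L\varphi+2\sum_{X}X\varphi\,X\chi$ (see
\cite[Lemma~3.1]{Vel1}), whence
\begin{equation}\label{form}
-\int\chi\,L\varphi\,d\nu=\sum_{X}\int X\varphi\,X\chi\,d\nu .
\end{equation}
By mollification, \eqref{form} is valid when $\varphi$ is a polynomial and
$\chi\in C^{1}$ has a gradient of polynomial growth.

We also use the theorem of L.~Gross (\cite{Gro}; see \cite[\S6.1]{DS} for
general symmetric Markov semigroups). It states that if $e^{sL}$ is a
contraction from $L^{2}(\nu)$ to $L^{1+e^{2s}}(\nu)$ for all $s>0$, then it is
a contraction from $L^{p}(\nu)$ to $L^{q}(\nu)$ whenever $1<p\le q<\infty$ and
$q-1\le e^{2s}(p-1)$.

For $k\equiv0$ the next result is E.~Nelson's theorem~\cite{Nel}. Logarithmic
Sobolev inequalities for Dunkl operators, without the optimal constant, were
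obtained in~\cite{Vel2}. The first step below is in the spirit of J.~Neveu's
proof~\cite{Nev} of Nelson's theorem. However, the operators $X$ have no simple
commutation rule with $e^{sL}$, and we use only that they lower the degree.

\begin{theorem}\label{t1}
If $1<p\le q<\infty$ and $q-1\le e^{2s}(p-1)$, then
\[
\|e^{sL}\varphi\|_{L^{q}(\nu)}\le\|\varphi\|_{L^{p}(\nu)} .
\]
\end{theorem}

\begin{proof}
In this proof all norms refer to $\nu$. Fix $q>2$. We claim that every real
polynomial satisfies
\begin{equation}\label{ind}
\|\varphi\|_{q}^{2}\le\sum_{j\ge0}(q-1)^{j}\|\varphi_{j}\|_{2}^{2}.
\end{equation}
Applied to $e^{sL}\varphi$ with $e^{2s}=q-1$, this gives the case $p=2$ by
density and positivity. Gross's theorem then gives the rest.

We argue by induction on the degree, \eqref{ind} being trivial for constants.
Let $u=e^{sL}\varphi$. We have $X(|u|^{q-2}u)=(q-1)W_{X}\,Xu$, where
\[
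W_{\partial_{j}}=|u|^{q-2},\qquad
W_{X_{a}}=\int_{0}^{1}|\theta u+(1-\theta)\,u\circ\sigma_{a}|^{q-2}\,d\theta .
\]
Since $\nu$ is invariant under $\sigma_{a}$, Minkowski's inequality gives
$\|W_{X}\|_{q/(q-2)}\le\|u\|_{q}^{q-2}$. By \eqref{form} and H\"older's
inequality,
\begin{equation}\label{der}
-\frac{d}{ds}\|u\|_{q}^{2}=2(q-1)\|u\|_{q}^{2-q}\sum_{X}\int W_{X}(Xu)^{2}\,d\nu
\le2(q-1)\sum_{X}\|Xu\|_{q}^{2}.
\end{equation}

Let $Q_{i}$ be the orthogonal projection onto
$\bigoplus_{j\ge i}\mathcal{V}_{j}$. Put $e_{0}=1$ and
$e_{i}=(q-1)^{i}-(q-1)^{i-1}>0$ for $i\ge1$. The polynomial $Xu$ has smaller
degree than $\varphi$, so the induction hypothesis yields
$\|Xu\|_{q}^{2}\le\sum_{i}e_{i}\|Q_{i}Xu\|_{2}^{2}$. As $X$ lowers the degree,
$Q_{i}Xu=Q_{i}XQ_{i+1}u$. Using \eqref{form} again, we get
\[
\sum_{X}\|Xu\|_{q}^{2}\le\sum_{i}e_{i}\sum_{X}\|XQ_{i+1}u\|_{2}^{2}
=\sum_{i}e_{i}\sum_{j>i}j\|u_{j}\|_{2}^{2}
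=\sum_{j\ge1}j(q-1)^{j-1}e^{-2js}\|\varphi_{j}\|_{2}^{2}.
\]
Insert this in \eqref{der} and integrate over $0<s<\infty$. Since
$u\to\varphi_{0}$ as $s\to\infty$, we obtain \eqref{ind}.
\end{proof}

We now pass to the heat semigroup, as F.~Weissler~\cite{Wei} did for
$k\equiv0$. With $\alpha_{1},\alpha_{2},t>0$ we associate the numbers
\begin{equation}\label{par}
\begin{gathered}
\Lambda=\alpha_{1}+\alpha_{2}+t\alpha_{1}\alpha_{2},\qquad
b_{0}=\frac{t\alpha_{1}\alpha_{2}}{\Lambda},\quad
b_{1}=\frac{\alpha_{2}}{\Lambda},\quad b_{2}=\frac{\alpha_{1}}{\Lambda},\\
A_{1}=\alpha_{1}+\frac{\alpha_{2}}{1+t\alpha_{2}},\quad
A_{2}=\alpha_{2}+\frac{\alpha_{1}}{1+t\alpha_{1}},\quad
\varrho=\frac1{\sqrt{(1+t\alpha_{1})(1+t\alpha_{2})}} .
\end{gathered}
\end{equation}
They satisfy $b_{0}+b_{1}+b_{2}=1$, $\alpha_{i}=(1-b_{i})A_{i}$, and
\begin{equation}\label{rel}
\varrho^{2}=\frac{b_{1}b_{2}}{(1-b_{1})(1-b_{2})},\qquad
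\frac{\varrho^{2}}{1-\varrho^{2}}=\frac{b_{1}b_{2}}{b_{0}},\qquad
\sqrt{A_{1}A_{2}}=\varrho\Lambda=\frac{1-\varrho^{2}}{t\varrho}.
\end{equation}

\begin{corollary}\label{c1}
Let $p_{i}=1/(1-b_{i})$. For all measurable $f_{1},f_{2}\ge0$,
\begin{equation}\label{Young}
(f_{1},P_{t}f_{2})\le\Lambda^{-n}\prod_{i=1}^{2}
\Bigl(A_{i}^{n}\int f_{i}^{p_{i}}\,d\mu_{k}\Bigr)^{1-b_{i}},
\end{equation}
with equality for $f_{i}=g_{\alpha_{i}}$.
\end{corollary}

\begin{proof}
The case of equality is a direct computation. Let $e^{-s}=\varrho$. Since
$(p_{1}-1)(p_{2}-1)=\varrho^{2}$, Theorem~\ref{t1} and \eqref{Mehler} give
\[
\iint\varphi(x)\chi(y)\,d\Pi(x,y)\le\|\varphi\|_{L^{p_{1}}(\nu)}\|\chi\|_{L^{p_{2}}(\nu)},
\]
where $\Pi$ is the probability measure proportional to
\[
\exp\Bigl(-\frac{|x|^{2}+|y|^{2}}{2(1-\varrho^{2})}\Bigr)
E_{k}\Bigl(\frac{\varrho x}{1-\varrho^{2}},y\Bigr)\,d\mu_{k}(x)\,d\mu_{k}(y).
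\]
We have $A_{i}/(1-\varrho^{2})=\alpha_{i}+1/t$ and
$\varrho\sqrt{A_{1}A_{2}}/(1-\varrho^{2})=1/t$. Hence replacing $(x,y)$ by
$(\sqrt{A_{1}}\,x,\sqrt{A_{2}}\,y)$ turns $\Pi$ into the probability measure
\[
\Lambda^{n}g_{\alpha_{1}}(x)P_{t}(x,y)g_{\alpha_{2}}(y)\,d\mu_{k}(x)\,d\mu_{k}(y).
\]
It remains to take $\varphi(\sqrt{A_{1}}\,\cdot)=f_{1}/g_{\alpha_{1}}$ and
$\chi(\sqrt{A_{2}}\,\cdot)=f_{2}/g_{\alpha_{2}}$.
\end{proof}

\section{Pitt's inequality with rearranged weight}

\begin{theorem}\label{t2}
Let $0<\beta<\lambda_{k}+1$ and $f\in\Sc(\R^{d})$. For every measurable
$w\ge0$ with $w^{*}(y)\le|y|^{-\beta}$ we have
\begin{equation}\label{w}
\|wF_{k}f\|_{2}\le c(\beta,\lambda_{k})\bigl\||x|^{\beta}f\bigr\|_{2}.
\end{equation}
Consequently, \eqref{main1} holds, and its constant is sharp.
\end{theorem}

The proof compares multiple integrals, as in H.~Brascamp, E.~Lieb and
J.~Luttinger~\cite{BLL}, but Corollary~\ref{c1} takes the place of
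symmetrization.

\begin{proof}
Let $g$ be a positive multiple of some $g_{\alpha}$. We write $u\prec g$ if
$u\ge0$ and $\|u\|_{p}\le\|g\|_{p}$ for all $1\le p<\infty$. This relation has
two properties:
\begin{equation}\label{prec}
u\prec g,\ \tilde u\prec\tilde g\ \Longrightarrow\ u\tilde u\prec g\tilde g;
\qquad\quad u\prec g\ \Longrightarrow\ P_{t}u\prec P_{t}g .
\end{equation}
It suffices to check them for $g=g_{\alpha}$ and $\tilde g=g_{\tilde\alpha}$.
The first follows from H\"older's inequality with exponents
$p(\alpha+\tilde\alpha)/\alpha$ and $p(\alpha+\tilde\alpha)/\tilde\alpha$,
which is an equality for these Gaussians. For the second, note that $P_{t}$
preserves integrals, which settles the $L^{1}$ norm. Given $1<r<\infty$, take
$\alpha_{2}=\alpha$ and $\alpha_{1}=(r-1)\alpha/(1+t\alpha)$, so that
$p_{1}=r/(r-1)$. By Corollary~\ref{c1}, for every $f_{1}\ge0$,
\[
(f_{1},P_{t}u)\le(g_{\alpha_{1}},P_{t}g_{\alpha})
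\frac{\|f_{1}\|_{p_{1}}}{\|g_{\alpha_{1}}\|_{p_{1}}}
\le\|f_{1}\|_{p_{1}}\|P_{t}g_{\alpha}\|_{r}.
\]
Thus $\|P_{t}u\|_{r}\le\|P_{t}g_{\alpha}\|_{r}$, and \eqref{prec} is proved.

Put $G_{\tau}=\exp(-\tau w^{-2/\beta}/2)$. The assumption on $w$ gives
$G_{\tau}^{*}\le g_{\tau}$, so $G_{\tau}\prec g_{\tau}$. For $0<\ep<1$ let
$d\pi(\tau)=\tau^{\beta-1}d\tau/(2^{\beta}\Gamma(\beta))$ on $[\ep,1/\ep]$, and
set
\[
V=\int G_{\tau}\,d\pi(\tau),\qquad V_{0}=\int g_{\tau}\,d\pi(\tau),\qquad
K=\int P_{t}\,d\pi(t)=F_{k}V_{0}F_{k}^{-1}.
\]
The functions $V$ and $V_{0}$ are bounded, and they increase to $w^{2}$ and
$|\cdot|^{-2\beta}$ as $\ep\to0$. Consider the bounded operators
\[
B=V^{1/2}F_{k}V_{0}^{1/2},\qquad B_{0}=V_{0}^{1/2}F_{k}V_{0}^{1/2}.
\]
Write $c=c(\beta,\lambda_{k})$. Inequality \eqref{GIT} implies $\|B_{0}\|\le c$.

The operator $N=BB^{*}=V^{1/2}KV^{1/2}$ is nonnegative and has a nonnegative
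kernel. For $\varphi=V^{1/2}g_{1}$, the number $(N^{j}\varphi,\varphi)$ is the
integral of
\[
\int g_{1}\,G_{\tau_{0}}P_{t_{1}}G_{\tau_{1}}\cdots P_{t_{j}}G_{\tau_{j}}g_{1}\,d\mu_{k}
\]
with respect to $d\pi$ in each $\tau_{i}$ and $t_{i}$. By \eqref{prec}, this
expression does not decrease when every $G_{\tau}$ is replaced by $g_{\tau}$.
Therefore
\[
(N^{j}\varphi,\varphi)\le\bigl((B_{0}B_{0}^{*})^{j}V_{0}^{1/2}g_{1},V_{0}^{1/2}g_{1}\bigr)
\le c^{2j}\|V_{0}^{1/2}g_{1}\|_{2}^{2}.
\]
If $|\chi|$ is bounded by a multiple of $\varphi$, it follows that
$(N^{j}\chi,\chi)=O(c^{2j})$, so the spectral measure of $\chi$ is supported in
$[0,c^{2}]$. Such $\chi$ are dense in $L^{2}(\{V>0\},d\mu_{k})$, and $N$
vanishes on the orthogonal complement of this space. Hence $\|B\|\le c$, and in
particular
\[
\bigl\|V^{1/2}F_{k}(V_{0}^{1/2}|x|^{\beta}f)\bigr\|_{2}\le c\bigl\||x|^{\beta}f\bigr\|_{2}.
\]
As $\ep\to0$, we have $V_{0}^{1/2}|x|^{\beta}f\to f$ in $L^{1}(d\mu_{k})$, so
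the transforms converge pointwise. Fatou's lemma gives \eqref{w}.

Since $\mu_{k}$ is nonatomic, the supremum of the left-hand side of \eqref{w}
over all admissible $w$ is $\||y|^{-\beta}(F_{k}f)^{*}\|_{2}$ (see
\cite[Chap.~2, \S2]{BS}). This proves \eqref{main1}. The constant is sharp
because it is sharp in \eqref{GIT}.
\end{proof}

\section{Pitt's inequality from $L^{2}$ to $L^{q}$}

\begin{theorem}\label{t3}
Let $0<\beta<n=\lambda_{k}+1$ and $q=2n/(n-\beta)$. Then \eqref{main2} holds
for all $f\in\Sc(\R^{d})$, and the constant \eqref{S} is sharp.
\end{theorem}

We write a function as a continuous sum of exponentials, estimate each pair of
terms by Corollary~\ref{c1} with exponents adapted to that pair, and collect
the estimates by a one-dimensional transport of measure. The last step is
modelled on F.~Barthe's proof of Young's convolution inequality~\cite{Bar}.

\begin{proof}
\emph{Step 1. Reduction.} Let $m=n+\beta$ and $p=q/(q-1)=2n/m$. By duality, the
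sharp constant in \eqref{main2} is the least $C$ such that, for
$u\in L^{1}\cap L^{2}$,
\begin{equation}\label{dual}
\mathcal{I}(u):=\bigl\||x|^{-\beta}F_{k}^{-1}u\bigr\|_{2}^{2}
=\frac1{2^{\beta}\Gamma(\beta)}\int_{0}^{\infty}(u,P_{t}u)\,t^{\beta-1}\,dt
\le C^{2}\|u\|_{p}^{2}.
\end{equation}
Since $P_{t}$ has a positive kernel, it is enough to consider $u\ge0$. Write
$u=h^{-m}$, with $h=\infty$ where $u=0$. Then
$\Gamma(m)u=\int_{0}^{\infty}e^{-\tau h}\tau^{m-1}\,d\tau$, and
$2^{\beta}\Gamma(\beta)\Gamma^{2}(m)\,\mathcal{I}(u)$ equals
\begin{equation}\label{I}
I(h)=\int_{(0,\infty)^{3}}(e^{-\tau_{1}h},P_{t}e^{-\tau_{2}h})\,
(\tau_{1}\tau_{2})^{m}t^{\beta}\,\frac{d\tau_{1}\,d\tau_{2}\,dt}{\tau_{1}\tau_{2}t}.
\end{equation}

For $h_{0}=1+|x|^{2}/2$ and $u_{0}=h_{0}^{-m}$ we have
$e^{-\tau h_{0}}=e^{-\tau}g_{\tau}$. Hence
$\|u_{0}\|_{p}^{p}=\Gamma(n)/\Gamma(2n)$ and
\[
I(h_{0})=\int e^{-\alpha_{1}-\alpha_{2}}\,d\omega,\qquad
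d\omega=(\alpha_{1}\alpha_{2})^{m}t^{\beta}\Lambda^{-n}\,
\frac{d\alpha_{1}\,d\alpha_{2}\,dt}{\alpha_{1}\alpha_{2}t}.
\]
Integrating first in $t$, and then in $\alpha_{1}+\alpha_{2}$ and
$\alpha_{1}/(\alpha_{1}+\alpha_{2})$, we find
\[
I(h_{0})=\frac{\Gamma(\beta)\Gamma(n-\beta)}{\Gamma(n)}\cdot
\frac{\Gamma^{2}(n)}{\Gamma(2n)}\,\Gamma(m).
\]
Thus $\mathcal{I}(u_{0})=S^{2}(\beta,\lambda_{k})\|u_{0}\|_{p}^{2}$. By
monotone convergence and homogeneity, it remains to prove that
$I(h)\le I(h_{0})$ when $u\ge0$ is a simple function with
$\|u\|_{p}^{p}=\Gamma(n)/\Gamma(2n)$.

\smallskip
\emph{Step 2. The transport map.} The function $Z(z)=\int e^{-zh}\,d\mu_{k}$
is a finite sum of decreasing exponentials with positive coefficients, and
\[
\int_{0}^{\infty}Z(z)z^{2n-1}\,dz=\Gamma(2n)\|u\|_{p}^{p}=\Gamma(n).
\]
Let $G(r)=\int_{0}^{r}s^{n-1}e^{-s}\,ds$. Define an increasing diffeomorphism
$T$ of $(0,\infty)$ and two further functions by
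\[
G(T(z))=\int_{0}^{z}Z(s)s^{2n-1}\,ds,\qquad
\delta(z)=\frac{zT'(z)}{T(z)},\qquad A(z)=\frac{z^{2}}{T(z)} .
\]
Differentiating the first relation gives
\begin{equation}\label{MA}
A^{n}(z)Z(z)=\delta(z)e^{-T(z)}.
\end{equation}

We claim that $0<\delta<2$. The subordination formula for $e^{-z}$ shows that
$Z(z)=\int_{0}^{\infty}e^{-z^{2}y}\xi(y)\,dy$ with $\xi>0$. Hence
\[
G(T(z))=\int_{0}^{\infty}G(z^{2}y)\,d\vartheta(y),\qquad
d\vartheta=\tfrac12y^{-n}\xi(y)\,dy,
\]
and letting $z\to\infty$ we see that $\vartheta$ is a probability measure.
Define $Y$ by $Y(G(r))=r^{n}e^{-r}$. It is strictly concave, because
$Y'(G(r))=n-r$. Applying $z\,d/dz$ and then Jensen's inequality, we get
\[
\delta(z)\,Y(G(T(z)))=2\int_{0}^{\infty}Y(G(z^{2}y))\,d\vartheta(y)<2\,Y(G(T(z))),
\]
which proves the claim.

It follows that $d\ln A/d\ln z=2-\delta>0$. Moreover, $Z$ is bounded below by
an exponential, so comparison of the tails in the definition of $T$ gives
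$T(z)=O(z)$ as $z\to\infty$. Thus $A$ is an increasing diffeomorphism of
$(0,\infty)$ onto a half-line $(A_{*},\infty)$.

Let $\Omega$ be the open set of triples $(\alpha_{1},\alpha_{2},t)$ for which
the numbers $A_{1},A_{2}$ in \eqref{par} exceed $A_{*}$. On $\Omega$ define
$z_{i}$ by $A(z_{i})=A_{i}$, and put
\[
T_{i}=T(z_{i}),\quad \delta_{i}=\delta(z_{i}),\quad \ep_{i}=\delta_{i}-1,\quad
\theta_{i}=\frac{z_{i}}{A_{i}}=\sqrt{\frac{T_{i}}{A_{i}}} .
\]
Then $|\ep_{i}|<1$ and
\begin{equation}\label{theta}
\frac{d\ln\theta_{i}}{d\ln A_{i}}=\frac{\ep_{i}}{1-\ep_{i}} .
\end{equation}

\smallskip
\emph{Step 3. The first change of variables.} Consider the map
\[
(\alpha_{1},\alpha_{2},t)\mapsto(\tau_{1},\tau_{2},t),\qquad
\tau_{i}=\theta_{i}\alpha_{i}=(1-b_{i})z_{i}.
\]
We show that it maps $\Omega$ onto $(0,\infty)^{3}$. Given
$(\tau_{1},\tau_{2},t)$, the function
\[
U_{i}(b)=(1-b)\Bigl(1-tb\,A\Bigl(\frac{\tau_{i}}{1-b}\Bigr)\Bigr)
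\]
decreases from $1$ to $0$ on an interval $[0,b_{i}^{*}]$ with $0<b_{i}^{*}<1$.
The arc $b_{2}=U_{1}(b_{1})$ joins $(0,1)$ to $(b_{1}^{*},0)$, and the arc
$b_{1}=U_{2}(b_{2})$ joins $(1,0)$ to $(0,b_{2}^{*})$. So they meet at a point
with $b_{1},b_{2}>0$. At this point
\[
b_{0}:=1-b_{1}-b_{2}=tb_{i}(1-b_{i})A\Bigl(\frac{\tau_{i}}{1-b_{i}}\Bigr)>0,\qquad i=1,2.
\]
For $\alpha_{i}=b_{0}/(tb_{i})$, formulas \eqref{par} return these
$b_{0},b_{1},b_{2}$ and give $A_{i}=A(\tau_{i}/(1-b_{i}))$. This is the
required preimage.

From \eqref{par}, at fixed $t$,
\[
\frac{\partial\ln A_{i}}{\partial\ln\alpha_{i}}=1-b_{i},\qquad
\frac{\partial\ln A_{1}}{\partial\ln\alpha_{2}}\,
\frac{\partial\ln A_{2}}{\partial\ln\alpha_{1}}=b_{1}b_{2}\varrho^{2}.
\]
By \eqref{theta} and \eqref{rel}, the Jacobian of our map in logarithmic
coordinates is $J/((1-\ep_{1})(1-\ep_{2}))$, where
\[
J=(1-b_{1}\ep_{1})(1-b_{2}\ep_{2})-b_{1}b_{2}\varrho^{2}\ep_{1}\ep_{2}
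=1-b_{1}\ep_{1}-b_{2}\ep_{2}+b_{0}\varrho^{2}\ep_{1}\ep_{2}.
\]
Note that $J\ge b_{0}(1-\varrho^{2})>0$.

Apply \eqref{Young} to $f_{i}=e^{-\tau_{i}h}$, for which
$\int f_{i}^{p_{i}}\,d\mu_{k}=Z(z_{i})$. By \eqref{MA}, \eqref{I} and the area
formula for a surjective map,
\begin{equation}\label{first}
I(h)\le\int_{\Omega}(\theta_{1}\theta_{2})^{m}\,e^{-(1-b_{1})T_{1}-(1-b_{2})T_{2}}\,
\frac{\delta_{1}^{1-b_{1}}\delta_{2}^{1-b_{2}}J}{(1-\ep_{1})(1-\ep_{2})}\,d\omega .
\end{equation}

\smallskip
\emph{Step 4. The second change of variables.} Put
$\eta_{i}=\alpha_{i}/\sqrt{A_{i}}$ and $r=\eta_{2}/\eta_{1}$. From \eqref{par},
\begin{gather*}
\sqrt{A_{1}}=\eta_{1}+\varrho\eta_{2},\qquad\sqrt{A_{2}}=\eta_{2}+\varrho\eta_{1},\qquad
1-b_{1}=\frac1{1+\varrho r},\qquad1-b_{2}=\frac1{1+\varrho/r},\\
\alpha_{1}+\alpha_{2}=\eta_{1}^{2}+\eta_{2}^{2}+2\varrho\eta_{1}\eta_{2}
=:Q_{\varrho}(\eta_{1},\eta_{2}).
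\end{gather*}
For fixed $\alpha_{1},\alpha_{2}$, the map $t\mapsto\varrho$ is a bijection
onto $(0,1)$, and
\[
\Bigl|\frac{\partial\ln\varrho}{\partial\ln t}\Bigr|
=\frac12\Bigl(\frac{b_{0}}{1-b_{1}}+\frac{b_{0}}{1-b_{2}}\Bigr)
=\frac{(1-\varrho^{2})(1+b_{0})}{2}.
\]
For fixed $\varrho$, the map $(\eta_{1},\eta_{2})\mapsto(\alpha_{1},\alpha_{2})$
is a bijection of $(0,\infty)^{2}$, because it is homogeneous and
$\alpha_{2}/\alpha_{1}=r(r+\varrho)/(1+\varrho r)$ increases from $0$ to
$\infty$. Its logarithmic Jacobian is
$(2-b_{1})(2-b_{2})-b_{1}b_{2}=2(1+b_{0})$. Thus $(\eta_{1},\eta_{2},\varrho)$
are global coordinates, and \eqref{rel} together with $m=n+\beta$ gives
\begin{equation}\label{omega}
d\omega=4(\eta_{1}\eta_{2})^{m}\varrho^{n-\beta}(1-\varrho^{2})^{\beta-1}\,
\frac{d\eta_{1}\,d\eta_{2}\,d\varrho}{\eta_{1}\eta_{2}\varrho}.
\end{equation}

Now consider on $\Omega$ the map
\[
(\eta_{1},\eta_{2},\varrho)\mapsto(\zeta_{1},\zeta_{2},\varrho),\qquad
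\zeta_{i}=\theta_{i}\eta_{i}=(1-b_{i})\sqrt{T_{i}} .
\]
It is injective. Indeed, fix $\zeta_{1},\zeta_{2},\varrho$. Then
$T_{1}=\zeta_{1}^{2}(1+\varrho r)^{2}$ increases with $r$ and
$T_{2}=\zeta_{2}^{2}(1+\varrho/r)^{2}$ decreases. Since $A$ and $T$ are
increasing, two preimages with $r<r'$ would satisfy
$A_{2}/A_{1}>A_{2}'/A_{1}'$. This is impossible, as
$A_{2}/A_{1}=(r+\varrho)^{2}/(1+\varrho r)^{2}$ increases with $r$. So $r$ is
determined, and with it $A_{1}$, $\eta_{1}$ and $\eta_{2}$.

At fixed $\varrho$ we have $\partial\ln A_{i}/\partial\ln\eta_{i}=2(1-b_{i})$
and $\partial\ln A_{i}/\partial\ln\eta_{3-i}=2b_{i}$. By \eqref{theta}, the
logarithmic Jacobian of this map is
$\widetilde J/((1-\ep_{1})(1-\ep_{2}))$, where
\[
\widetilde J=\bigl(1+(1-2b_{1})\ep_{1}\bigr)\bigl(1+(1-2b_{2})\ep_{2}\bigr)
-4b_{1}b_{2}\ep_{1}\ep_{2}.
\]
In addition,
\begin{equation}\label{exp}
(1-b_{1})T_{1}+(1-b_{2})T_{2}=\zeta_{1}^{2}(1+\varrho r)+\zeta_{2}^{2}(1+\varrho/r)
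\ge Q_{\varrho}(\zeta_{1},\zeta_{2}).
\end{equation}

\smallskip
\emph{Step 5. Comparison of the Jacobians.} Let us prove that
\begin{equation}\label{Jac}
\delta_{1}^{1-b_{1}}\delta_{2}^{1-b_{2}}J\le\widetilde J .
\end{equation}
By the inequality between the arithmetic and geometric means,
\[
\delta_{1}^{1-b_{1}}\delta_{2}^{1-b_{2}}\le
M:=b_{0}\delta_{1}\delta_{2}+b_{1}\delta_{2}+b_{2}\delta_{1}<4 .
\]
Put $\ell=b_{1}\ep_{1}+b_{2}\ep_{2}$. Expanding, we have
\[
M=1+\ep_{1}+\ep_{2}-\ell+b_{0}\ep_{1}\ep_{2},\qquad
\widetilde J=M-\ell-(b_{1}+b_{2})\ep_{1}\ep_{2},
\]
and therefore
\begin{align*}
\widetilde J-M(1-\ell)&=b_{1}\ep_{1}^{2}+b_{2}\ep_{2}^{2}-\ell^{2}+b_{0}\ell\ep_{1}\ep_{2}\\
&=b_{1}b_{2}(\ep_{1}-\ep_{2})^{2}+b_{0}(b_{1}\delta_{2}\ep_{1}^{2}+b_{2}\delta_{1}\ep_{2}^{2}).
\end{align*}
With $\kappa=b_{1}b_{2}/b_{0}=\varrho^{2}/(1-\varrho^{2})$, this gives
\[
\frac{\widetilde J-MJ}{b_{0}}=(\kappa+b_{1}\delta_{2})\ep_{1}^{2}
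+(\kappa+b_{2}\delta_{1})\ep_{2}^{2}-(2\kappa+\varrho^{2}M)\ep_{1}\ep_{2}.
\]
The product of the first two coefficients is $\kappa^{2}+\kappa M$, and
\[
4(\kappa^{2}+\kappa M)-(2\kappa+\varrho^{2}M)^{2}=\varrho^{2}M(4-\varrho^{2}M)>0 .
\]
Hence $\widetilde J\ge MJ$, and \eqref{Jac} follows.

Finally, we insert \eqref{exp} and \eqref{Jac} in \eqref{first} and use
\eqref{omega}. Since the map of Step~4 is injective,
\[
I(h)\le4\int_{0}^{1}\!\!\int_{0}^{\infty}\!\!\int_{0}^{\infty}
e^{-Q_{\varrho}(\zeta_{1},\zeta_{2})}(\zeta_{1}\zeta_{2})^{m}
\varrho^{n-\beta}(1-\varrho^{2})^{\beta-1}\,
\frac{d\zeta_{1}\,d\zeta_{2}\,d\varrho}{\zeta_{1}\zeta_{2}\varrho}.
\]
By \eqref{omega}, the right-hand side is
$\int e^{-\alpha_{1}-\alpha_{2}}\,d\omega=I(h_{0})$.
\end{proof}

Inequalities \eqref{main2} and \eqref{dual} can be restated as follows.

\begin{corollary}\label{c2}
Let $0<\beta<n$, $q=2n/(n-\beta)$ and $p=2n/(n+\beta)$. The Sobolev and
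Hardy--Littlewood--Sobolev inequalities
\begin{gather*}
\|u\|_{q}\le S(\beta,\lambda_{k})\|(-\Delta_{k})^{\beta/2}u\|_{2},\qquad u\in\Sc(\R^{d}),\\
\|(-\Delta_{k})^{-\beta}u\|_{q}\le S^{2}(\beta,\lambda_{k})\|u\|_{p},\qquad u\in L^{p}(\R^{d},d\mu_{k}),
\end{gather*}
hold with sharp constants. In the second one, equality is attained at
$u=(1+|x|^{2}/2)^{-n-\beta}$.
\end{corollary}

For $\beta=1<n$ we have
$\|(-\Delta_{k})^{1/2}u\|_{2}^{2}=\sum_{j}\|D_{j}u\|_{2}^{2}$, so this
determines the constant estimated in~\cite{Vel1}.

Combining \eqref{GIT} and \eqref{main2} by H\"older's inequality, we get the
following bound.

\begin{corollary}\label{c3}
Let $0<\beta<n$, $0\le\gamma\le\beta$ and $1/q=1/2-(\beta-\gamma)/(2n)$. For
$f\in\Sc(\R^{d})$,
\[
\bigl\||y|^{-\gamma}F_{k}f\bigr\|_{q}\le
c(\beta,\lambda_{k})^{\gamma/\beta}S(\beta,\lambda_{k})^{1-\gamma/\beta}
\bigl\||x|^{\beta}f\bigr\|_{2}.
\]
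\end{corollary}

This constant is sharp for $\gamma=0$ and for $\gamma=\beta$. For
$0<\gamma<\beta$ we expect the sharp constant to be the one for radial
functions, but we have not proved this.

\section{Logarithmic uncertainty principles for Dunkl transform}

Following Beckner~\cite{Bec}, we differentiate the sharp inequalities at
$\beta=0$. Let $\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{t4}
Let $n=\lambda_{k}+1$, $f\in\Sc(\R^{d})$ and $\|f\|_{2}=1$. Then
\begin{equation}\label{u1}
\int\ln|x|\,|f|^{2}\,d\mu_{k}+\int\ln|y|\,\bigl((F_{k}f)^{*}\bigr)^{2}\,d\mu_{k}
\ge\psi\Bigl(\frac n2\Bigr)+\ln2
\end{equation}
and
\begin{multline}\label{u2}
\int\ln|x|\,|f|^{2}\,d\mu_{k}-\frac1{2n}\int|F_{k}f|^{2}\ln|F_{k}f|^{2}\,d\mu_{k}\\
\ge\psi(n)+\frac{\ln2}{2}-\frac1{2n}\ln\frac{\Gamma(2n)}{\Gamma(n)} .
\end{multline}
\end{theorem}

\begin{proof}
Let $u=F_{k}f$. The functions $f$, $u$ and $u^{*}$ are bounded and decay faster
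than any power. Hence both sides of \eqref{main1} and \eqref{main2} are
differentiable in $\beta$ at $\beta=0$, where they equal $1$. At this point,
with $q=2n/(n-\beta)$,
\begin{gather*}
\frac{d}{d\beta}\bigl\||x|^{\beta}f\bigr\|_{2}=\int\ln|x|\,|f|^{2}\,d\mu_{k},\qquad
\frac{d}{d\beta}\bigl\||y|^{-\beta}u^{*}\bigr\|_{2}=-\int\ln|y|\,(u^{*})^{2}\,d\mu_{k},\\
\frac{d}{d\beta}\|u\|_{q}=\frac1{2n}\int|u|^{2}\ln|u|^{2}\,d\mu_{k}.
\end{gather*}
The derivatives of $c(\beta,\lambda_{k})$ and $S(\beta,\lambda_{k})$ at
$\beta=0$ are the right-hand sides of \eqref{u1} and \eqref{u2} with the
opposite sign. Comparing the right derivatives of the two sides of
\eqref{main1} and of \eqref{main2} completes the proof.
\end{proof}

Since $\ln|y|$ is radially increasing, replacing $(F_{k}f)^{*}$ by $|F_{k}f|$
does not decrease the left-hand side of \eqref{u1}. Thus \eqref{u1} strengthens
the logarithmic uncertainty principle of~\cite{GIT1}, with the same constant.

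\end{document}
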